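\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DD}{\Delta_{n-1}\times\Delta_{d-1}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\adm}{adm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Triangulations of $\DD$ from Matching Ensembles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that matching ensembles are in bijection with triangulations of a product of two simplices. We also determine when the linkage axiom can be replaced by its single exchange version.
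\end{abstract}

\section{Introduction}

A triangulation of $\DD$ can be recorded by a collection of matchings in the complete bipartite graph $K_{n,d}$. Oh and Yoo \cite{OY} introduced \newword{matching ensembles} to describe the collections that arise. Such a collection
\begin{itemize}
\item selects one matching on each vertex set with equally many left and right vertices,
\item is closed under deleting edges, and
\item obeys the \newword{linkage axiom} of \cite{SZ,BZ} on both sides.
\end{itemize}
Their main theorem states that matching ensembles and triangulations are in bijection.

The argument in \cite{OY} goes through tropical oriented matroids and mixed subdivisions. It builds a spanning tree for each lattice point of a dilated simplex and then argues that these trees are compatible. That argument has a gap. Yao \cite{Yao} gave a corrected proof, as part of a theory that connects ensembles with tope arrangements \cite{LS}, trianguloids \cite{GNP} and tropical oriented matroids.

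The proof given here needs none of these objects, and it does not construct or count trees. We show that every possible degree vector belongs to exactly one multigraph whose matchings all lie in the ensemble. Uniqueness comes from an alternating cycle (Lemma~\ref{lem:compare}), and existence from one induction (Proposition~\ref{prop:exist}). No outside result is used.

The statement needs one correction. Oh and Yoo take their linkage axiom from \cite{BZ}, but the condition printed in \cite[Definition 4.1]{OY} is a weaker one, which we call \newword{single exchange}. Read with that condition, the theorem is false for $(n,d)=(6,5)$. In Sections~\ref{sec:tri}--\ref{sec:main} we prove the theorem for all $n$ and $d$ with the linkage axiom of \cite{SZ,BZ}, which is also the version proved in \cite{Yao}. Section~\ref{sec:exchange} is a supplement on the printed wording. There we prove that it is true when $\min(n,d)\le 4$ or $n=d=5$, and false in all other cases.

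\section{Triangulations of $\DD$}
\label{sec:tri}

Let $V=\{1,\ldots,n\}\sqcup\{\bar 1,\ldots,\bar d\}$ be the set of left and right vertices of $K_{n,d}$, and let $E$ be the set of edges. By a graph we mean a subset of $E$. We write $e_v$ for the coordinate vectors of $\RR^V$, and $e_U=\sum_{v\in U}e_v$.

A \newword{weighting} is a vector $x\in\RR_{\ge0}^E$, and a \newword{multigraph} is a weighting with integer entries. Graphs and single edges are regarded as $0/1$ weightings, so they can be added. We write $f\in x$ if $x_f>0$, and call the set of these edges the \newword{support} of $x$. The \newword{degree vector} of $x$ is
\[
\deg x=\sum_{uv\in E}x_{uv}(e_u+e_v).
\]
A vector $m\in\RR_{\ge0}^V$ is \newword{balanced} if its left entries and its right entries have the same sum. This sum is the \newword{size} of $m$.

The polytope $\DD$ is the set of balanced vectors of size $1$, and its vertices are the points $\deg f$ for $f\in E$. For a graph $G$, let $Q_G$ be the convex hull of the points $\deg f$ for $f\in G$. A \newword{triangulation} is a set of full-dimensional simplices of the form $Q_G$ that cover $\DD$ and meet pairwise in common faces. We identify it with the family $\T$ of all graphs $H$ such that $Q_H$ is a face of one of these simplices. The following lemma restates the definition.

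\begin{lemma}
\label{lem:tri}
A family $\T$ of graphs, closed under taking subsets, is a triangulation if and only if each balanced vector is the degree vector of exactly one weighting whose support belongs to $\T$.
\end{lemma}
\begin{proof}
By scaling, it is enough to consider vectors of size $1$. Existence says that the polytopes $Q_G$ with $G\in\T$ cover $\DD$. Uniqueness says that they are simplices and that $Q_G\cap Q_H=Q_{G\cap H}$. When both hold, the full-dimensional $Q_G$ cover a dense closed subset of $\DD$, hence all of it. So for $\emptyset\ne H\in\T$, the barycenter of $Q_H$ lies in a full-dimensional $Q_G$, and uniqueness gives $H\subseteq G$.
\end{proof}

\begin{lemma}
\label{lem:integral}
If the support of a weighting $x$ belongs to a triangulation and $\deg x$ is integral, then $x$ is a multigraph.
\end{lemma}
\begin{proof}
No vertex meets exactly one edge of non-integer weight. So if such edges exist, they contain a cycle. The two perfect matchings of this cycle have the same degree vector, contrary to Lemma~\ref{lem:tri}.
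\end{proof}

For example, the graphs $T_j=\{1\bar1,\ldots,1\bar j,\,2\bar j,\ldots,2\bar d\}$, for $1\le j\le d$, give the staircase triangulation of $\Delta_1\times\Delta_{d-1}$. When $d=3$, the vector $(3,2;1,3,1)$ is the degree vector of the multigraph obtained from $T_2$ by doubling the edge $1\bar2$.

\section{Matching ensembles}

\begin{definition}
\label{def:ME}
A collection $\M$ of matchings in $K_{n,d}$ is a \newword{matching field} if it satisfies the first two axioms below, and a \newword{matching ensemble} if it satisfies all three.
\begin{itemize}
\item (Selection) If $U\subseteq V$ has equally many left and right vertices, then $\M$ contains exactly one matching $M_U$ with vertex set $U$.
\item (Closure) Every subset of a member of $\M$ is in $\M$.
\item (Linkage) Suppose that one side of $U\subseteq V$ has one vertex more than the other, and let $k\in U$ lie on the smaller side. Then there are $u\ne u'$ on the larger side of $U$ such that $M_{U\setminus u}$ and $M_{U\setminus u'}$ differ only in their edges at $k$.
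\end{itemize}
\end{definition}

The term matching field is used here as in \cite{OY}. The last axiom covers both left and right linkage, in the original form of Sturmfels and Zelevinsky \cite{SZ}. Remark~\ref{rem:tree} compares it with the form used in \cite{Yao}.

For a triangulation $\T$, let $\ext(\T)$ be the set of matchings that belong to $\T$. This is the extraction map of \cite{OY}. For the staircase triangulation, the extracted matchings with two edges are $\{1\bar i,2\bar j\}$ for $i<j$.

\begin{proposition}
\label{prop:ext}
If $\T$ is a triangulation, then $\ext(\T)$ is a matching ensemble.
\end{proposition}
\begin{proof}
Closure is clear. By Lemmas~\ref{lem:tri} and~\ref{lem:integral}, each balanced integer vector is the degree vector of exactly one multigraph with support in $\T$. The multigraphs with degree vector $e_U$ are the matchings on $U$, so selection holds (compare \cite[Section 2.1]{LS}). For $U$ and $k$ as in the linkage axiom, the multigraph with degree vector $e_U+e_k$ has the form $N+uk+u'k$, where $u\ne u'$ and $N$ is a matching on $U\setminus\{k,u,u'\}$. The required matchings are $N+u'k$ and $N+uk$.
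\end{proof}

Now fix a matching field $\M$. Call a weighting \newword{admissible} if every matching contained in its support belongs to $\M$. Members of $\M$ are admissible by closure, and lowering weights preserves admissibility. Since a matching has at most one edge at each vertex, we also have the following rule.

\begin{lemma}[Gluing]
\label{lem:glue}
Let $x$ be a weighting, and let $f,f'$ be edges with a common vertex, possibly equal. If $x+f$ and $x+f'$ are admissible, then so is $x+f+f'$. \qed
\end{lemma}

Our main tool is a weighted version of the sector containment property of \cite{LS} and \cite[Axiom (T3)]{GNP}. Its proof is the alternating cycle argument familiar from \cite[Section 12]{Pos}.

\begin{lemma}[Comparison at $v$]
\label{lem:compare}
Let $x,y$ be admissible weightings and let $v\in V$. Suppose that $\deg y-\deg x$ is nonnegative on the side opposite to $v$, and nonpositive on the side of $v$ except possibly at $v$ itself. Then $x_f\le y_f$ for every edge $f$ at $v$. In particular, $\deg x=\deg y$ implies $x=y$.
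\end{lemma}
\begin{proof}
Say $v$ is a left vertex. Direct an edge $f$ to the right if $x_f>y_f$ and to the left if $x_f<y_f$, and discard the other edges. By the hypothesis on degrees, every vertex other than $v$ with an incoming edge also has an outgoing edge. So if $v$ has an outgoing edge, we can walk from $v$ until a vertex repeats, and we obtain a directed cycle. Its rightward edges form a matching in the support of $x$, and its leftward edges form a matching in the support of $y$. These are two different members of $\M$ with the same vertex set, contrary to selection. For the last claim, apply the first at every vertex, and then interchange $x$ and $y$.
\end{proof}

We refer to the last claim as \newword{uniqueness}. We will use comparison at $v$ when $\deg y-\deg x$ is either the degree vector of an edge at $v$, or $e_v-e_u$ with $u$ on the side of $v$. In both cases, every edge of $x$ at $v$ is an edge of $y$.

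\section{From matching ensembles to triangulations of $\DD$}
\label{sec:main}

The axioms supply admissible multigraphs with the degree vectors $e_U$ and $e_U+e_k$. We now show that all other degree vectors follow from these.

\begin{proposition}
\label{prop:exist}
Let $\M$ be a matching ensemble. Then every balanced integer vector is the degree vector of an admissible multigraph.
\end{proposition}
\begin{proof}
Suppose not. Among the counterexamples of least size, choose $m$ so that its largest entry $m_k$ is as large as possible. Let $U=\{v: m_v>0\}$. All edges below have both ends in $U$. For each such edge $f$, minimality gives an admissible multigraph $X_f$ with $\deg X_f=m-\deg f$. By uniqueness,
\begin{equation}
\label{eq:swap}
f\in X_g\ \text{ and }\ g\in X_f\quad\Longrightarrow\quad X_g-f=X_f-g.
\end{equation}
It follows that
\begin{equation}
\label{eq:nopair}
\text{no edges $f,f'$ at $k$, equal or not, satisfy both $f\in X_{f'}$ and $f'\in X_f$.}
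\end{equation}
Indeed, Lemma~\ref{lem:glue} would otherwise apply to $x=X_{f'}-f=X_f-f'$, and $x+f+f'$ would be admissible with degree vector $m$. There are three cases.

\medskip\noindent
\emph{Case 1: $m=e_U$ or $m=e_U+e_k$.} The vector $e_U$ is the degree vector of $M_U$. If $m=e_U+e_k$, then linkage gives matchings $N+u'k$ on $U\setminus u$ and $N+uk$ on $U\setminus u'$, both in $\M$. By Lemma~\ref{lem:glue}, $N+uk+u'k$ is admissible. So $m$ is not a counterexample.

\medskip\noindent
\emph{Case 2: $m_k\ge3$.} Take any edge $g$ at $k$. Since $X_g$ has degree at least $2$ at $k$, we can write $X_g=y+f+f'$, where $y$ is a multigraph and $f,f'$ are edges at $k$. We have $\deg X_f-\deg(y+f')=\deg g$, so comparison at $k$ gives $f'\in X_f$. In the same way $f\in X_{f'}$, contrary to \eqref{eq:nopair}.

\medskip\noindent
\emph{Case 3: $m_k=m_v=2$ for some $v\ne k$.} It is enough to find an edge $g$, not at $k$, such that
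\begin{equation}
\label{eq:goal}
g\in X_f\quad\text{for every edge $f\in X_g$ at $k$.}
\end{equation}
For then we again write $X_g=y+f+f'$ with $f,f'$ at $k$, and \eqref{eq:swap} gives $X_f=y+f'+g$ and $X_{f'}=y+f+g$, contrary to \eqref{eq:nopair}.

If $v$ and $k$ are on opposite sides, let $g$ be the edge of $X_{vk}$ at $v$. Taking $f=f'=vk$ in \eqref{eq:nopair} shows that $g\ne vk$, so $g$ is not at $k$. For any edge $f=uk$ we have $\deg X_f-\deg X_{vk}=e_v-e_u$, and comparison at $v$ gives \eqref{eq:goal}.

If $v$ and $k$ are on the same side, then $m+e_k-e_v$ has the same size as $m$ and a larger maximum entry. So it is the degree vector of an admissible multigraph $z$. Let $g=tv$ be the edge of $z$ at $v$, which is not at $k$, and let $f\in X_g$ be an edge at $k$. Since $\deg z-\deg X_g=e_k+e_t$, comparison at $k$ gives $f\in z$. Since $\deg X_f-\deg(z-f)=e_v-e_k$, comparison at $v$ gives \eqref{eq:goal}.
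\end{proof}

Let $\adm(\M)$ be the family of admissible graphs. It is known that a triangulation can be recovered from its matchings in this way \cite{CPS,GNP}, and we include the argument in the proof of the main theorem.

\begin{theorem}
\label{thm:main}
For all $n,d\ge1$, the map $\ext$ is a bijection from the triangulations of $\DD$ to the matching ensembles in $K_{n,d}$. Its inverse is $\adm$.
\end{theorem}
\begin{proof}
Let $\M$ be a matching ensemble. By Proposition~\ref{prop:exist} and scaling, the union of the polytopes $Q_G$ with $G\in\adm(\M)$ contains every rational point of $\DD$. This union is closed, so it is all of $\DD$. By uniqueness and Lemma~\ref{lem:tri}, $\adm(\M)$ is a triangulation. A matching is admissible exactly when it lies in $\M$, so $\ext(\adm(\M))=\M$.

Conversely, let $\T$ be a triangulation. Then $\M=\ext(\T)$ is a matching ensemble by Proposition~\ref{prop:ext}, and $\T\subseteq\adm(\M)$. Given $G\in\adm(\M)$, Lemma~\ref{lem:tri} provides a weighting $x$ with support in $\T$ and $\deg x=\deg G$. Uniqueness gives $x=G$, so $G\in\T$. Hence $\adm(\ext(\T))=\T$.
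\end{proof}

\begin{remark}
\label{rem:tree}
Let $U$ have sides $I$ and $J$ with $|I|=|J|+1\ge2$. In \cite{Yao}, linkage requires the union of the matchings $M_{U\setminus u}$, $u\in I$, to be a tree in which every vertex of $J$ has degree $2$. The two forms are known to be equivalent \cite{SZ,BZ}, and we can check this directly.

If $k\in J$ has just the two neighbors $u,u'$ in the union, then $u'k\in M_{U\setminus u}$ and $uk\in M_{U\setminus u'}$. The remaining edges agree by closure and selection, so our axiom holds.

Conversely, given an ensemble, take the admissible weighting with degree vector $\frac{|J|}{|I|}e_I+e_J$. Its support is a forest by selection. A component with sides $I',J'$ satisfies $|I'||J|=|I||J'|$, so $I'=I$ and the support is a spanning tree on $U$, with $2|J|$ edges. All weights are less than $1$, so each vertex of $J$ has at least two neighbors, hence exactly two. Rooting the tree at $u$ and matching each vertex of $J$ to its child gives $M_{U\setminus u}$, and every edge is used for some $u$.
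\end{remark}

\section{The single exchange axiom}
\label{sec:exchange}

We now turn to the condition printed in \cite[Definition 4.1]{OY}.

\begin{definition}
A matching field $\M$ satisfies \newword{single exchange} if for each nonempty $M\in\M$ and each vertex $v$ not covered by $M$, there is an edge $uw\in M$, with $u$ on the side of $v$, such that $M-uw+vw\in\M$.
\end{definition}

This wording is also used in \cite{CPS,Oh}, and \cite[Section 2.2]{Oh} asserts that it is equivalent to linkage. Only one implication holds in general.

\begin{lemma}
\label{lem:exchange}
Every matching ensemble satisfies single exchange.
\end{lemma}
\begin{proof}
Restrict the ensemble to the vertices of $M$ together with $v$. By Theorem~\ref{thm:main}, $M$ lies in an admissible graph $G$ on these vertices with $Q_G$ full-dimensional. Such a graph has an edge $vw$. If $uw$ is the edge of $M$ at $w$, then $M-uw+vw$ is a matching in $G$, so it lies in the ensemble.
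\end{proof}

\begin{proposition}
\label{prop:small}
If $\min(n,d)\le4$ or $n=d=5$, then every matching field that satisfies single exchange is a matching ensemble.
\end{proposition}
\begin{proof}
Suppose that linkage fails for $U$ and $k$, and let $I$ be the larger side of $U$. For $u\in I$, let $\phi(u)\ne u$ be the partner of $k$ in $M_{U\setminus u}$. The map $\phi^2$ has no fixed point, since if $\phi(u)=u'$ and $\phi(u')=u$, then $M_{U\setminus u}$ and $M_{U\setminus u'}$ agree away from $k$ by closure and selection.

Join $u,u'\in I$ when $M_{U\setminus u}$ and $M_{U\setminus u'}$ differ in just one edge. That edge is never at $k$, so $\phi$ is constant on connected components. For any $u$, the vertices $\phi(u),\phi^2(u),\phi^3(u)$ are distinct, so there are at least three components. By single exchange, each has at least two vertices. Thus the sides of $U$ have at least $6$ and $5$ vertices, contrary to the hypothesis.
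\end{proof}

For the other values of $n$ and $d$ we use an observation from \cite{SZ}.

\begin{lemma}
\label{lem:coherent}
Give the edges costs so that each vertex set with equally many left and right vertices has a unique cheapest matching. Then these matchings form a matching ensemble.
\end{lemma}
\begin{proof}
Selection and closure are clear. For linkage, take a cheapest multigraph $N+uk+u'k$ with degree vector $e_U+e_k$. Both $N+uk$ and $N+u'k$ must be cheapest on their vertex sets.
\end{proof}

\begin{proposition}
\label{prop:counter}
If $n\ge6$ and $d\ge5$, then some matching field satisfies single exchange but not linkage.
\end{proposition}
\begin{proof}
Choose distinct left vertices $p_t,q_t$ and right vertices $a,b,c_t$, where $t\in\ZZ/3\ZZ$. Let $\Theta$ be the union of the three paths $a,p_t,c_t,q_t,b$. Put
\[
A_t=\{p_ta,\ q_tc_t\},\qquad B_t=\{p_tc_t,\ q_tb\},\qquad
F_t=A_{t+1}\cup B_t,\qquad F'_t=A_t\cup B_{t+1}.
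\]
The graph $\Theta$ has three cycles, and $F_t,F'_t$ are the two perfect matchings of one of them. Give the edges of $\Theta$ cost $0$, and give the other edges the distinct costs $1,2,4,\ldots$. Call a matching cheap if it has minimum cost on its vertex set. Let $\M$ consist of the cheap matchings that contain none of $F_0,F_1,F_2$.

We first check that $\M$ is a matching field. Closure is clear. The cheap matchings on a given vertex set all have the same edges outside $\Theta$. Their remaining edges run through the perfect matchings of an induced subgraph of $\Theta$ with an even number of vertices. This subgraph has at most one cycle, since any two cycles cover all eleven vertices of $\Theta$. So either there is one cheap matching and it contains no $F_t$ or $F'_t$, or there are two, of the form $N\cup F_t$ and $N\cup F'_t$. In both cases exactly one lies in $\M$.

Linkage fails when $U$ is the vertex set of $\Theta$ and $k=a$. Indeed, $M_{U\setminus p_t}=F'_{t+1}\cup\{q_tc_t\}$ and $M_{U\setminus q_t}=F'_{t+1}\cup\{p_tc_t\}$. Any two of these six matchings that differ at $a$ also differ at $b$.

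It remains to check single exchange. Fix $t$, and raise the costs of $p_{t+2}a$ and $p_ta$ to $1/3$ and $2/3$ respectively. This changes the cost of any matching by less than $1$, and it breaks the ties in favor of $F_t$, $F'_{t+1}$ and $F'_{t+2}$. By Lemma~\ref{lem:coherent}, the cheap matchings that contain none of $F'_t,F_{t+1},F_{t+2}$ therefore form a matching ensemble $\M_t$.

Let $M\in\M$ be nonempty and let $v$ be a vertex not covered by $M$. Since $M$ contains at most one $F'_t$, it lies in $\M_s\cap\M_t$ for some $s\ne t$. By Lemma~\ref{lem:exchange}, we can exchange $v$ into $M$ within $\M_s$, and also within $\M_t$. If neither result lies in $\M$, then the first contains $F_s$ and the second contains $F_t$. So $M$ contains at least three edges from each of the disjoint sets $F_s$ and $F_t$. This is impossible, because $\Theta$ has only five right vertices.
\end{proof}

Combining Theorem~\ref{thm:main}, Lemma~\ref{lem:exchange} and the last two propositions, and using the symmetry between $n$ and $d$, we obtain the exact range of the printed statement.

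\begin{theorem}
If $\min(n,d)\le4$ or $n=d=5$, then $\ext$ is a bijection from the triangulations of $\DD$ to the matching fields that satisfy single exchange. For all other $n$ and $d$, there are strictly more such matching fields than triangulations.
\end{theorem}

\begin{remark}
The argument of \cite{OY} relies on the last lemma of its Section 3, about unions of types, and that lemma is false. The graphs $\{1\bar1,1\bar3,2\bar4\}$ and $\{1\bar1,2\bar2,2\bar4\}$ belong to the staircase triangulation of $\Delta_1\times\Delta_3$ and meet its hypothesis, but their union does not belong to the triangulation. An example of this kind appears in \cite{Yao}.
\end{remark}

Jiang, Yao, Yu and Zhang \cite{JYYZ} have extended matching ensembles to the polytopes $Q_G$ of other bipartite graphs $G$. In that setting the vectors $m-\deg f$ and $m+e_k-e_v$ may leave the cone over $Q_G$.

\begin{question}
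Can the induction of Proposition~\ref{prop:exist} be adapted to an arbitrary bipartite graph?
\end{question}

\end{document}
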